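\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\An}{\mathrm{An}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Causal direction in light-tailed extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymmetry between the extremes of two variables is often read as evidence of a causal direction, for instance from an upstream to a downstream gauge. The existing theory for this relies on regular variation. We determine when extremes reveal causal direction if the noise has tails of the form $\exp(-|x|^p)$. We allow nonlinear mechanisms, unknown marginal transformations and any number of hidden confounders. Under a regularity condition, the ancestral relations are identifiable if and only if $p>1$ and $p\notin\{2,4/3,6/5,8/7,\dots\}$. They can then be read from the bivariate tail copulas and estimated consistently from ranks. For all other $p$, two models with opposite causal directions can have the same distribution. In linear models without hidden variables only $p=2$ is exceptional, and a rank score without tuning parameters recovers the causal order. We also find the exact asymptotics of the asymmetric tail Kendall's $\tau$. Its direction reverses at Gaussian tails, and for lighter tails it identifies all ancestral relations under hidden confounding.
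\end{abstract}

\section*{Plain Language Summary}
A flood at an upstream station tends to reach the stations below it, while a downstream flood may have a local origin. This suggests that the largest values in a record can tell cause from effect. The reasoning assumes that an extreme event comes from one large shock. In many systems it comes from several moderately large contributions, and some of them, such as rainfall, may be unobserved. We work out when cause and effect can still be told apart. The answer depends on how quickly large shocks become rare. In some cases the usual reasoning is right, in others it gives the opposite of the truth, and in others no method can decide.

\section{Introduction}

Extreme events carry information on how a system is connected. \citet{deidda} introduced the asymmetric tail Kendall's $\tau$ to measure this information. The coefficient $\tau_{XY}(q)$ is Kendall's $\tau$ of $(X,Y)$ given that $X$ exceeds its $q$-quantile. From simulations with heavy-tailed noise and from river data, they suggested that $\tau_{XY}>\tau_{YX}$ when $X$ is upstream of $Y$ or causes it, also under moderate confounding. This raises a general question: when does the joint tail determine the causal direction?

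For regularly varying noise much is known. \citet{gnecco} showed that the causal tail coefficient identifies ancestral relations in linear models, even with hidden confounders. This has been extended to homogeneous nonlinear mechanisms \citep{routh} and unequal tail indices \citep{leimenstoll}, and there are confidence statements for the graph \citep{bucher}. Other approaches use max-linear models or multivariate regular variation \citep{tran,engelke,bai,li}. All of them need extremes that occur together with non-vanishing probability. With lighter tails, as in the stretched exponential laws proposed for rainfall \citep{wilson}, this typically fails. \citet{wang} use light tails to estimate an effect whose direction is known. We know of no result that identifies a causal graph from light-tailed extremes.

Outside extreme value theory, non-Gaussian noise identifies linear models \citep{shimizu}, also with hidden variables \citep{saleh}. These results need linearity and independent noise over the whole range of the data, on the scale on which they are observed. Our main conditions concern only the tails, and our statistics use only ranks.

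In this work, we answer the question for noise with tails $\exp(-|x|^p)$, $p>0$. Table~\ref{tab} summarizes the results. The main finding is that, for $p>1$, a source that acts on $X_j$ but not on $X_i$ leaves a singularity of order $p^*=p/(p-1)$ in the joint tail seen from $X_i$. Hidden confounders can imitate this singularity only if $p^*$ is an even integer.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Exponent & Ancestral relations, & Whole graph, linear, & Rule $\tau_{XY}>\tau_{YX}$\\
 & hidden variables & no hidden variables & for $X\to Y$\\
\midrule
$p\le1$ & not identifiable & identifiable & not treated here\\
$1<p<2$ & identifiable iff $p^*\notin2\mathbb N$ & identifiable & right if unconfounded\\
$p=2$ & not identifiable & not identifiable & tie for Gaussian noise\\
$p>2$ & identifiable & identifiable & reversed\\
\bottomrule
\end{tabular}
\caption{Summary for balanced tails (Theorems~\ref{main}, \ref{sharp}, \ref{score} and~\ref{kendall}).}
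\label{tab}
\end{table}

Several ideas come from elsewhere. We describe the joint tail through the limit set of the sample cloud \citep{davis,nolde}, which \citet{papa} relate to undirected graphs. Even exponents play the same exceptional role in the equimeasurability theorem of Plotkin and \citet{rudin}. Our ordering score resembles determinant contrasts in source separation \citep{pham}. A change of sign between super- and sub-Gaussian variables is known for cumulant-based direction measures \citep{hyvarinen}. The analysis of Kendall's $\tau$ uses exponential tilting as in \citet{balkema}. All proofs are given in Appendix~\ref{theory}.

\section{Methodology: causal asymmetry in light tails}

\subsection{Definition}

Consider a directed acyclic graph on $\{1,\dots,m\}$. The nodes $1,\dots,d$ are observed and the others are hidden. We write $\pa(k)$ for the parents of $k$ and $\An(k)$ for its ancestors, including $k$ itself. The model is
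\begin{equation}\label{model}
Z_k=f_k(Z_{\pa(k)},\eps_k),\quad k\le m,\qquad X_j=T_j(Z_j),\quad j\le d,
\end{equation}
where the $T_j$ are unknown, continuous and strictly increasing. We assume that each $X_j$ has a continuous distribution function $F_j$, and we use two conditions.
\begin{itemize}
\item[(W)] The noise vector has a density $h$, $\log h$ is locally bounded, and for some $p>0$ and $\gamma_k>0$,
\[
-\log h(z)\sim I(z):=\sum_{k=1}^m\big\{(z_k)_+^p+\gamma_k(z_k)_-^p\big\},\qquad |z|\to\infty.
\]
\item[(H)] Each $f_k$ is locally bounded and $f_k(y)=\psi_k(y)+o(|y|)$ as $|y|\to\infty$. The function $\psi_k$ is Lipschitz and positively homogeneous of degree one, and it increases in its noise argument at a rate bounded away from zero.
\end{itemize}
Condition (W) holds for independent noise with positive continuous densities whose logarithms behave like $-|x|^p$. It also allows any dependence in the bulk. The tails are \emph{balanced} if all $\gamma_k=1$.

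Let $\Psi_k(z)$ be the value of node $k$ when the mechanisms are the $\psi_k$ and the noise equals $z$. It depends only on the coordinates in $\An(k)$. We call the model \emph{linear} if
\begin{equation}\label{linear}
Z_k=\sum_{l\in\pa(k)}b_{kl}Z_l+\sigma_k\eps_k,\qquad b_{kl}\neq0,\quad\sigma_k>0.
\end{equation}
Then $Z_j=a_j\cdot\eps$, and the rows $a_1,\dots,a_d$ form a matrix $A$ of rank $d$.

Let $L_j$ be $X_j$ on the standard Laplace scale. That is, $L_j=\Lambda(F_j(X_j))$, where $\Lambda(u)=\log(2u)$ for $u\le1/2$ and $\Lambda(1-u)=-\Lambda(u)$. For observed $i\ne j$ we define the \emph{tail support function}
\begin{equation}\label{Hdef}
H_{ij}(s)=\lim_{t\to\infty}\frac{t}{-\log\PP(L_i+sL_j>t)},\qquad |s|<1.
\end{equation}
The limit exists under (W) and (H). It depends only on the tail of the copula of $(X_i,X_j)$, and it is the support function of the limit set in the direction $(1,s)$. Given $n$ independent observations, with ranks $R_{jl}$ of the $j$th variable, we estimate it by
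\[
\widehat H_{ij}(s)=\frac1{\log n}\max_{l\le n}\Big\{\Lambda\Big(\frac{R_{il}}{n+1}\Big)+s\Lambda\Big(\frac{R_{jl}}{n+1}\Big)\Big\}.
\]

\subsection{Properties}

For $p>1$ we need the most likely route to an extreme to be regular. We write $\R^K$ for the vectors that vanish outside the index set $K$.
\begin{itemize}
\item[(R)] For each observed $i$, the function $I$ has a unique minimizer $z^i$ on $\{\Psi_i=1\}$. We have $z^i_k\ne0$ for all $k\in\An(i)$, and $\Psi_j(z^i)\ne0$ for all observed $j$ with $\An(i)\cap\An(j)\ne\emptyset$. Restricted to $\R^{\An(i)}$, the observed $\Psi_j$ are $C^\infty$ near $z^i$, and the minimum is non-degenerate.
\end{itemize}
Non-degenerate means that $I$ has a positive definite Hessian at $z^i$ on the hypersurface $\{\Psi_i=1\}\cap\R^{\An(i)}$. The second sentence of (R) excludes effects that vanish in the tail or cancel. The next two examples are verified in Appendix~\ref{app:main}.

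\begin{example}\label{exlin}
A linear model satisfies (R) if its coefficients are positive, and for Lebesgue-almost all $(b,\sigma)$ in general.
\end{example}

\begin{example}\label{exconc}
Condition (R) holds if each $\psi_k$ is concave and, away from the origin, $C^\infty$ with positive partial derivatives. An instance is $\psi(y)=\sum_lb_ly_l-c\|y\|_2$ with $0\le c<\min_lb_l$.
\end{example}

In Example~\ref{exconc}, and so in positive linear models, every pair with a common ancestor has extremal correlation zero and causal tail coefficient one in both directions (Appendix~\ref{app:main}). These two standard summaries therefore say nothing about direction.

\subsection{Causality with hidden confounders}

\begin{theorem}\label{main}
Assume (W) with $p>1$, (H) and (R), and let $p^*=p/(p-1)$. For observed $i\neq j$, the following holds in a neighbourhood of $s=0$.
\begin{enumerate}
\item[(a)] If $\An(i)\cap\An(j)=\emptyset$, then $H_{ij}\equiv1$.
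\item[(b)] If $j\in\An(i)$, then $H_{ij}$ is $C^\infty$ and $H_{ij}'(0)\ne0$.
\item[(c)] Otherwise, there are a $C^\infty$ function $H^0$ with non-zero slope at $0$ and constants $c,C>0$ such that
\[
c|s|^{p^*}\le H_{ij}(s)-H^0(s)\le C|s|^{p^*}.
\]
\end{enumerate}
If $p^*$ is not an even integer, then $j$ is an ancestor of $i$ if and only if $H_{ij}$ is $C^\infty$ near $0$ with non-zero slope.
\end{theorem}

The pair $(H_{ij},H_{ji})$ thus tells us whether $X_i$ causes $X_j$, $X_j$ causes $X_i$, the two only share a cause, or they are unrelated. The criterion does not involve $p$, the mechanisms or the number of hidden variables.

To apply it to data, fix an integer $r\ge p^*$ and a bandwidth $\omega$. Declare that $i$ and $j$ have a common ancestor if $|\widehat H_{ij}(\omega)-\widehat H_{ij}(-\omega)|>\omega^{3/2}$. Declare that $j$ is an ancestor of $i$ if, in addition, some polynomial of degree at most $r$ is within $\omega^{r+1/2}$ of $\widehat H_{ij}$ on $[-\omega,\omega]$.

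\begin{proposition}\label{consistent}
In the setting of Theorem~\ref{main}, let $p^*$ not be an even integer. Then $\Delta_n=\max_{i\ne j}\sup_{|s|\le1/2}|\widehat H_{ij}(s)-H_{ij}(s)|\to0$ in probability. If $\omega_n\to0$ so slowly that $\Delta_n=o_\PP(\omega_n^{r+1})$, then all declarations are correct with probability tending to one.
\end{proposition}

The restriction on $p$ cannot be weakened, even if the whole distribution is known.

\begin{theorem}\label{sharp}
Let $p\le1$, or let $p^*$ be an even integer. There are two linear models with positive coefficients and hidden variables that satisfy (W) with balanced tails, such that $X_1$ causes $X_2$ in the first, $X_2$ causes $X_1$ in the second, and $(X_1,X_2)$ has the same distribution in both.

If both models are instead given independent noise with density proportional to $\exp(-|x|^p)$, the two log-densities of $(Z_1,Z_2)$ are still asymptotically equivalent, and the tail support functions agree.
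\end{theorem}

\subsection{Causality without hidden confounders}

Without hidden variables, we can recover the whole graph of a linear model for every $p\ne2$. Call $X_l$ \emph{ordinary} if $1/(4d)\le F_l(X_l)\le1-1/(4d)$. For a set $S$ of nodes and $i\notin S$, let
\begin{equation}\label{eta}
\eta(i\mid S)=\lim_{q\to1}\frac{\log(1-q)}{\log\PP\{F_i(X_i)>q,\ X_l\text{ ordinary for all }l\in S\}}.
\end{equation}
This exponent is similar to that of \citet{ledford}. It measures how easily $X_i$ becomes extreme on its own. To estimate it, select the observations in which all $X_l$, $l\in S$, are ordinary with respect to their empirical distribution functions. Take the largest value of $X_i$ among them, and let $R$ be its rank from the top in the full sample. We set
\[
\widehat\eta(i\mid S)=1-\log R/\log n.
\]
For an ordering $\pi$ of the nodes, define the score
\[
\Pi(\pi)=\prod_{r=1}^d\eta(\pi_r\mid\pi_1,\dots,\pi_{r-1}),
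\]
and define $\widehat\Pi$ in the same way. An ordering is \emph{causal} if all parents precede their children.

\begin{theorem}\label{score}
Consider a linear model with $m=d$ that satisfies (W). The coefficients may have any sign, and paths may cancel.
\begin{enumerate}
\item[(a)] If $p<2$ and all $\gamma_k\ge1$, the maximizers of $\Pi$ are exactly the causal orderings.
\item[(b)] If $p>2$ and all $\gamma_k\le1$, the minimizers of $\Pi$ are exactly the causal orderings.
\item[(c)] Let $i$ precede $j$ in a causal ordering, and let $S$ consist of the other predecessors of $j$. Then $i\in\pa(j)$ if and only if $\eta(i\mid S\cup\{j\})<\eta(i\mid S)$.
\item[(d)] We have $\widehat\eta(i\mid S)\to\eta(i\mid S)$ in probability. Hence the maximizer of $\widehat\Pi$ in (a), or its minimizer in (b), is causal with probability tending to one.
\end{enumerate}
\end{theorem}

We only need to know on which side of $2$ the exponent lies. For $p=2$ and balanced tails, $\Pi$ is constant. The same estimator also covers skewed and heavy-tailed noise.

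\begin{proposition}\label{heavy}
Consider a linear model with $m=d$, positive coefficients and independent noise with continuous distributions. Instead of (W), assume that
\[
-\log\PP(\eps_k>u)\sim c_kV(u),\qquad\PP(\eps_k<-u)=O\{\PP(\eps_k>u)\},\qquad u\to\infty,
\]
where $c_k>0$ and $V\to\infty$ is regularly varying with index $p\in[0,2)$. Then every maximizer of $\widehat\Pi$ is causal with probability tending to one.
\end{proposition}

This includes Pareto, Student, lognormal, gamma and Gumbel noise, and Weibull noise with shape below $2$. The user does not need to know which of these families applies.

\subsection{The asymmetric tail Kendall's $\tau$}

Let $\tau_{ij}(q)$ be Kendall's $\tau$ of $(X_i,X_j)$ given $F_i(X_i)>q$. In a linear model, possibly with hidden variables, let $K=\{k:a_{ik}\ne0\}$ and
\[
\rho_{ij}=\frac{\sum_{k\in K}a_{ik}a_{jk}|a_{ik}|^{p^*-2}}
{\big(\sum_{k\in K}|a_{ik}|^{p^*}\big)^{1/2}\big(\sum_{k\in K}a_{jk}^2|a_{ik}|^{p^*-2}\big)^{1/2}}.
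\]
There are two exceptions. We set $\rho_{ij}=0$ if $a_j$ vanishes on $K$, or if $p>2$ and $a_j$ has a non-zero entry outside $K$.

\begin{theorem}\label{kendall}
Consider a linear model with independent noise. Let $\eps_k$ have density $e^{-V_k}$, where $V_k$ is $C^1$ on $\R$ and $C^2$ outside a bounded set, with $V_k''(x)\sim p(p-1)|x|^{p-2}$ as $|x|\to\infty$. If $p>1$ and $p\ne2$, then with $t=-\log(1-q)$,
\begin{equation}\label{taulimit}
\lim_{q\to1}\sqrt{\pi p^*t}\;\tau_{ij}(q)=\frac{\rho_{ij}}{\sqrt{1-\rho_{ij}^2}}\in[-\infty,\infty].
\end{equation}
The same limit holds in probability for the sample Kendall's $\tau$ of the $k$ observations with the largest $X_i$, with $t=\log(n/k)$, if $k/n\to0$ and $k/\log n\to\infty$.
\end{theorem}

Suppose that the coefficients are positive. For $p>2$, the limit in~\eqref{taulimit} is non-zero if and only if $j$ is an ancestor of $i$. The coefficient then identifies all ancestral relations under hidden confounding, but with the opposite of the suggested direction: if $X$ causes $Y$, then $\tau_{XY}(q)/\tau_{YX}(q)\to0$. As in \citet{gnecco}, a greedy search gives a causal ordering with probability tending to one. At each step it removes the node $i$ that minimizes $\max_j|\widehat\tau_{ij}|$ over the remaining nodes.

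For $1<p<2$ and an unconfounded pair $Z_2=bZ_1+\sigma\eps_2$, we have $\rho_{12}=1$ and $0<\rho_{21}<1$. Hence $\tau_{12}(q)/\tau_{21}(q)\to\infty$, as the rule of \citet{deidda} predicts. One confounder can overturn this.

\begin{example}
Let $1<p<2$, $Z_1=\eps_1+\eps_3$ and $Z_2=Z_1+\eps_3+\sigma\eps_2$. The limit~\eqref{taulimit} equals $3$ for $\tau_{12}$. For $\tau_{21}$ it tends to $2^{p^*/2}+2^{1-p^*/2}>3$ as $\sigma\to0$. For small $\sigma$ the rule therefore gives the wrong direction, whereas Theorem~\ref{main} gives the right one whenever $p^*\notin2\mathbb N$.
\end{example}

\section{Hydrological implications}

Since the maps $T_j$ are arbitrary, the observed discharges need not have light tails. It is enough that the model holds on some scale, for example a logarithmic one. The reversal in Theorem~\ref{kendall} also has a simple analogue for low flows, which are bounded below.

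\begin{example}
Let the upstream discharge $U$ and the lateral inflow $W$ be independent standard exponential variables, and let $D=U+W$ be the downstream discharge. Then $B=U/D$ is uniform and independent of $D$. With tildes for independent copies, Kendall's $\tau$ of $(U,D)$ equals $\PP(|W-\tilde W|<|U-\tilde U|)$ under any conditioning on $U$. It equals $\PP\{|\log(B/\tilde B)|<|\log(D/\tilde D)|\}$ under any conditioning on $D$.

For floods, the coefficient is therefore $1/2$ given that $U$ is large, and it tends to $0$ given that $D$ is large. For droughts, it tends to $0$ given that $U$ is small. Given that $D$ is small it tends to $1/3$, because the two absolute logarithms are in the limit exponential with rates $1$ and $2$.
\end{example}

Floods and droughts at the same two gauges thus give opposite arrows. A downstream flood needs only one large contribution, but a downstream drought needs all contributions to be small. An arrow against the flow need not indicate a reservoir or an estimation error, and the tail weight should be assessed before an asymmetry is read causally.

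\section{Conclusions}

Extremes identify causal structure well beyond regular variation. For noise with exponent $p$ and hidden confounders, they do so exactly when $p>1$ and $p/(p-1)$ is not an even integer. For linear models without hidden variables, only $p=2$ is lost. The direction of the simplest asymmetries changes at this value.

The results have limitations. All noise variables share one exponent, and the asymptotics are on the scale $\log n$. The bandwidth in Proposition~\ref{consistent} depends on an unknown rate, and a test of smoothness will need very large samples when $p^*$ is large. We have not studied finite-sample performance or serial dependence.

\begin{thebibliography}{99}\small

\bibitem[Bai et~al.(2025)]{bai} Bai, S., F. Fang, and T. Wang (2025). Structural causal models for extremes: an approach based on exponent measures. arXiv:2508.00223.

\bibitem[Balkema et~al.(1993)]{balkema} Balkema, A.~A., C. Kl\"uppelberg, and S.~I. Resnick (1993). Densities with Gaussian tails. \emph{Proc. London Math. Soc.} 66, 568--588.

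\bibitem[B\"ucher and Krali(2026)]{bucher} B\"ucher, A. and M. Krali (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.

\bibitem[Davis et~al.(1988)]{davis} Davis, R.~A., E. Mulrow, and S.~I. Resnick (1988). Almost sure limit sets of random samples in $\R^d$. \emph{Adv. Appl. Probab.} 20, 573--599.

\bibitem[Deidda et~al.(2023)]{deidda} Deidda, C., S. Engelke, and C. De~Michele (2023). Asymmetric dependence in hydrological extremes. arXiv:2301.08764.

\bibitem[Engelke et~al.(2025)]{engelke} Engelke, S., N. Gnecco, and F. R\"ottger (2025). Extremes of structural causal models. arXiv:2503.06536.

\bibitem[Gnecco et~al.(2021)]{gnecco} Gnecco, N., N. Meinshausen, J. Peters, and S. Engelke (2021). Causal discovery in heavy-tailed models. \emph{Ann. Statist.} 49, 1755--1778.

\bibitem[Heffernan and Tawn(2004)]{ht} Heffernan, J.~E. and J.~A. Tawn (2004). A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. Ser. B} 66, 497--546.

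\bibitem[Hyv\"arinen and Smith(2013)]{hyvarinen} Hyv\"arinen, A. and S.~M. Smith (2013). Pairwise likelihood ratios for estimation of non-Gaussian structural equation models. \emph{J. Mach. Learn. Res.} 14, 111--152.

\bibitem[Ledford and Tawn(1996)]{ledford} Ledford, A.~W. and J.~A. Tawn (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika} 83, 169--187.

\bibitem[Leimenstoll and Schienle(2026)]{leimenstoll} Leimenstoll, L. and M. Schienle (2026). Identification and inference for causal effects in extremes under general conditions. arXiv:2608.22957.

\bibitem[Li and Castro-Camilo(2026)]{li} Li, M. and D. Castro-Camilo (2026). Causal discovery in multivariate extremes via tail asymmetry. arXiv:2604.21620.

\bibitem[Nolde and Wadsworth(2022)]{nolde} Nolde, N. and J.~L. Wadsworth (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54, 688--717.

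\bibitem[Papastathopoulos and Wadsworth(2026)]{papa} Papastathopoulos, I. and J. Wadsworth (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

\bibitem[Pham(2000)]{pham} Pham, D.-T. (2000). Blind separation of instantaneous mixture of sources based on order statistics. \emph{IEEE Trans. Signal Process.} 48, 363--375.

\bibitem[Routh and Bai(2026)]{routh} Routh, V. and S. Bai (2026). Heavy tailed homogeneous structural causal models. arXiv:2604.04118.

\bibitem[Rudin(1976)]{rudin} Rudin, W. (1976). $L^p$-isometries and equimeasurability. \emph{Indiana Univ. Math. J.} 25, 215--228.

\bibitem[Salehkaleybar et~al.(2020)]{saleh} Salehkaleybar, S., A. Ghassami, N. Kiyavash, and K. Zhang (2020). Learning linear non-Gaussian causal models in the presence of latent variables. \emph{J. Mach. Learn. Res.} 21(39), 1--24.

\bibitem[Shimizu et~al.(2006)]{shimizu} Shimizu, S., P.~O. Hoyer, A. Hyv\"arinen, and A. Kerminen (2006). A linear non-Gaussian acyclic model for causal discovery. \emph{J. Mach. Learn. Res.} 7, 2003--2030.

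\bibitem[Tran et~al.(2021)]{tran} Tran, N.~M., J. Buck, and C. Kl\"uppelberg (2021). Estimating a directed tree for extremes. arXiv:2102.06197.

\bibitem[Wang and Miao(2024)]{wang} Wang, R. and W. Miao (2024). Extreme-based causal effect learning with endogenous exposures and a light-tailed error. arXiv preprint.

\bibitem[Wilson and Toumi(2005)]{wilson} Wilson, P.~S. and R. Toumi (2005). A fundamental probability distribution for heavy rainfall. \emph{Geophys. Res. Lett.} 32, L14812.

\end{thebibliography}

\appendix

\section{Theoretical results}\label{theory}

All our statistics are invariant under the maps $T_j$, so we take $X_j=Z_j$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $x\asymp y$ if $x/y$ lies between two such constants.

\subsection{Tail probabilities}

The two lemmas in this section are routine large deviation estimates. By (W), for every $\delta>0$ there is $C_\delta$ with
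\begin{equation}\label{bound}
|\log h(z)+I(z)|\le\delta I(z)+C_\delta,\qquad z\in\R^m.
\end{equation}
Put $m_j^\pm=\min\{I(z):\Psi_j(z)=\pm1\}$. These numbers are positive and finite by (H). Define
\[
\ell_j(z)=m_j^+\Psi_j(z)_+^p-m_j^-\Psi_j(z)_-^p.
\]
Write $z_K$ for $z$ with the coordinates outside $K$ set to zero. By homogeneity,
\begin{equation}\label{ellbound}
|\ell_j(z)|\le I(z_{\An(j)}).
\end{equation}

\begin{lemma}\label{ldp}
Under (W) and (H), we have $-\log\PP(\pm Z_j>u)\sim m_j^\pm u^p$ as $u\to\infty$, and
\begin{equation}\label{Hformula}
H_{ij}(s)=\max_{z\ne0}R_s(z),\qquad R_s(z)=\frac{\ell_i(z)+s\ell_j(z)}{I(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be locally bounded with $G(z)=\Phi(z)+o(|z|^p)$. Here $\Phi$ is continuous and positively homogeneous of degree $p$, and $M=\max\Phi/I>0$. We claim that
\begin{equation}\label{claim}
-\log\PP\{G(\eps)>t\}\sim t/M.
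\end{equation}
For large $t$, the event implies $I(\eps)>t/(M+\delta)$. By~\eqref{bound}, $\PP\{I(\eps)>x\}\le Ce^{-(1-2\delta)x}$, which gives the upper bound on the probability. For the lower bound, choose $z$ with $I(z)=1$ and $\Phi(z)=M$, and let $u^p=t/(M-\delta)$. On the unit ball around $uz$ we have $G>t$ for large $t$, and $h=\exp\{-u^p(1+o(1))\}$. Letting $\delta\to0$ proves~\eqref{claim}.

By induction along the graph, $Z_j$ is a locally bounded function of $\eps$ of the form $\Psi_j(\eps)+o(|\eps|)$. Applying~\eqref{claim} to $(Z_j)_\pm^p$ gives the marginal tails. It follows that $L_j$ is a locally bounded function of $\eps$ of the form $\ell_j(\eps)+o(|\eps|^p)$. We apply~\eqref{claim} again to $L_i+sL_j$, noting that $\max R_s\ge1-|s|>0$ by~\eqref{ellbound}.
\end{proof}

For a matrix $M$ of full row rank, let $g_M(x)=\min\{I(z):Mz=x\}$. This function is positively homogeneous of degree $p$ and positive for $x\ne0$. It is continuous, because $I$ is continuous and coercive and $M$ has a linear right inverse.

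\begin{lemma}\label{image}
Under (W), $M\eps$ has a density $h_M$ such that $|\log h_M+g_M|\le\delta g_M+C_\delta$ for every $\delta>0$ and some $C_\delta$.
\end{lemma}

\begin{proof}
Up to a constant, $h_M(x)$ is the integral of $h$ over the fibre $\{Mz=x\}$. On this fibre, $h(z)\le Ce^{-(1-2\delta)g_M(x)}e^{-\delta I(z)}$ by~\eqref{bound}. The integral of the last factor is bounded in $x$, since $I(z)\ge c|y|^p$ for the orthogonal projection $y$ of $z$ onto $\ker M$. For the lower bound, integrate over the unit ball of the fibre around a minimizer. There $I\le(1+\delta)g_M(x)+C_\delta$.
\end{proof}

\subsection{Identification with hidden confounders}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a), inequality~\eqref{ellbound} gives $R_s\le1$. Equality holds at $z^i$, so $H_{ij}\equiv1$.

In the other cases let $K=\An(i)$ and write $z=(v,w)$, with $v$ the coordinates in $K$ and $w$ the rest. Put $H^0(s)=\max_{v\ne0}R_s(v,0)$. The function $R_0$ is constant on rays and attains its maximum $1$ only on the ray through $z^i$. By compactness of the unit sphere, the maximizing rays for $H_{ij}(s)$ and for $H^0(s)$ converge to this ray as $s\to0$. For small $s$ we may therefore take both maxima over a small neighbourhood of $z^i$ in $\{\Psi_i=1\}$. This constraint involves only $v$.

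By (R) and Euler's identity, the constraint defines a smooth hypersurface in $\R^K$ near $z^i$. On it,
\[
R_s(v,0)=\frac{m_i^++s\ell_j(v,0)}{I(v,0)}
\]
is $C^\infty$ in $(s,v)$, because the coordinates $z^i_k$, $k\in K$, and the value $\Psi_j(z^i)$ are non-zero. For $s=0$ its maximum is non-degenerate. By the implicit function theorem the maximizer is a smooth function of $s$. Hence $H^0$ is $C^\infty$ near $0$, with slope $\ell_j(z^i)/m_i^+\ne0$ at $0$.

Since $I(v,w)=I(v,0)+I(0,w)$, we have
\begin{equation}\label{difference}
R_s(v,w)-R_s(v,0)=\frac{s\{\ell_j(v,w)-\ell_j(v,0)\}-R_s(v,0)I(0,w)}{I(v,w)}.
\end{equation}
In the neighbourhood considered, $I(v,w)\asymp1$ and $R_s(v,0)\asymp1$. If $j\in K$, then $\ell_j$ does not depend on $w$. So~\eqref{difference} is at most zero and $H_{ij}=H^0$, which proves (b).

Now let $j\notin K$. As $\ell_j$ is locally Lipschitz, the numerator in~\eqref{difference} is at most $C|s||w|-c|w|^p$. The maximum of this expression over $w$ is a constant multiple of $|s|^{p^*}$, which gives the upper bound in (c).

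For the lower bound, let $v$ be the maximizer for $H^0(s)$. Let $w$ have the single non-zero entry $w_j=\kappa\sgn(s)|s|^{p^*-1}$, where $\kappa>0$. The parents of $j$ do not depend on $w_j$. By (H) and $\Psi_j(z^i)\neq0$, the function $\ell_j$ therefore increases in $w_j$ at a rate bounded away from zero. Since $p(p^*-1)=p^*$, the numerator is at least $(c\kappa-C\kappa^p)|s|^{p^*}$. The constant is positive for small $\kappa$, which proves (c).

Finally, suppose that $H_{ij}$ is $C^\infty$ in case (c). Then $H_{ij}-H^0$ is $C^\infty$ and of exact order $|s|^{p^*}$. By Taylor's theorem it has a first non-vanishing derivative at $0$, of order $p^*$. This order is even because the function is positive on both sides of $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{consistent}]
Uniform order statistics can be written as $U_{(l)}=S_l/S_{n+1}$, with partial sums $S_l$ of standard exponential variables. By the strong law, $\max_l|\log\{(n+1)U_{(l)}/l\}|=O_\PP(1)$, and the same holds for the order statistics of $1-U$. Since $\Lambda'(u)\le1/u+1/(1-u)$, the rank-based Laplace scores differ from the true ones by $O_\PP(1)$, uniformly over the sample.

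By~\eqref{Hdef}, the maximum of $n$ independent copies of $L_i+sL_j$, divided by $\log n$, tends to $H_{ij}(s)$ in probability. The functions $\widehat H_{ij}$ and $H_{ij}$ are $1$-Lipschitz, so $\Delta_n\to0$ in probability.

The difference $|H_{ij}(\omega)-H_{ij}(-\omega)|$ is zero in case (a) and of exact order $\omega$ in cases (b) and (c). This settles the first declaration. Let $D(\omega)$ be the uniform distance on $[-\omega,\omega]$ from $H_{ij}$ to the polynomials of degree at most $r$. In case (b), $D(\omega)=O(\omega^{r+1})$. It remains to show that $D(\omega)\ge c\,\omega^{p^*}\geq c\,\omega^r$ in case (c).

Suppose that $D(\omega)=o(\omega^{p^*})$ along a sequence $\omega\to0$. The function $H^0$ is within $O(\omega^{r+1})$ of its Taylor polynomial. Hence $x\mapsto\omega^{-p^*}(H_{ij}-H^0)(\omega x)$ is within $o(1)$ of a polynomial of degree at most $r$ on $[-1,1]$. These polynomials are bounded, so a subsequence converges. The limit is a polynomial $P$ with $c|x|^{p^*}\le P(x)\le C|x|^{p^*}$, which is impossible unless $p^*$ is an even integer.
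\end{proof}

\begin{proof}[Verification of Examples~\ref{exlin} and~\ref{exconc}]
In a linear model, the strictly convex function $I$ has a unique minimizer on $\{a_i\cdot z=1\}$. Its coordinate $z^i_k$ is proportional to $\sgn(a_{ik})|a_{ik}|^{p^*-1}$, with an extra factor $\gamma_k^{1-p^*}$ if $a_{ik}<0$. For almost all $b$, we have $a_{ik}\ne0$ for all observed $i$ and all $k\in\An(i)$. The minimum is then non-degenerate. Up to a positive factor, $a_j\cdot z^i$ is a linear combination of the numbers $\sigma_k^{p^*}$, $k\in\An(i)\cap\An(j)$, with non-zero weights that do not depend on $\sigma$. It is thus non-zero for almost all $\sigma$. For positive coefficients all terms are positive.

In Example~\ref{exconc}, each $\Psi_j$ is concave, and it increases at a rate at least $c$ in every coordinate of $\An(j)$. So $I$ has a unique minimizer $z^i$ on the convex set $\{\Psi_i\ge1\}$, and $\Psi_i(z^i)=1$. Suppose that $z^i_k\le0$ for some $k\in\An(i)$. Raising this coordinate by $\delta$ increases $\Psi_i$ by at least $c\delta$ and $I$ by at most $\delta^p$. Rescaling then lowers the cost for small $\delta$, a contradiction.

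Thus $z^i$ is positive on $\An(i)$, and $\Psi_j(z^i)>0$ for every node $j$ that shares an ancestor with $i$. The mechanisms of these nodes are evaluated away from the origin, where they are smooth. All other nodes vanish identically on $\R^{\An(i)}$. The Hessian $\nabla^2I-pm_i^+\nabla^2\Psi_i$ of the Lagrangian is positive definite, so (R) holds.
\end{proof}

Under (R), the estimates in the proof of Lemma~\ref{ldp} also show that $\eps/u\to z^i$ in probability given $Z_i>u$. Hence $L_j/L_i$ tends to $\ell_j(z^i)/m_i^+=H'_{ij}(0)$, the slope parameter of \citet{ht}. This slope is less than one, since otherwise $z^i$ and $z^j$ would be proportional although their supports differ. In Example~\ref{exconc} it is positive for pairs with a common ancestor. Such pairs therefore have extremal correlation zero, while the causal tail coefficient $\lim_{q\to1}\E\{F_j(X_j)\mid F_i(X_i)>q\}$ equals one.

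\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $I(z)=\sum_k|z_k|^p$ and $v_k=(2^k,2^{-k})^\top$. We first construct a matrix $A$ with two rows and $g_A(x,y)=g_A(y,x)$. One of its columns is a positive multiple of $(0,1)^\top$, and the others are positive multiples of distinct $v_k$.

If $p\le1$, take the columns $v_1$, $v_{-1}$ and $(0,\delta)^\top=w_1v_1+w_{-1}v_{-1}$. Choose $\delta>0$ so small that $|w_1|^p+|w_{-1}|^p\le1$. By subadditivity of $|x|^p$, the third column can be eliminated from any representation without raising the cost. So $g_A$ is determined by $v_1$ and $v_{-1}$, and it is symmetric.

If $p^*=2r$, then $g_A$ is convex, and its Legendre transform is a constant multiple of $\sum_k(sa_{1k}+ta_{2k})^{2r}$. It suffices to make this form symmetric in $(s,t)$. By the Vandermonde determinant, the forms $P_k=(2^ks+2^{-k}t)^{2r}$, $|k|\le r$, span all binary forms of degree $2r$. Write $t^{2r}=\sum_kw_kP_k$. The symmetric form $\sum_kP_k$ then satisfies
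\[
\sum_kP_k=\delta t^{2r}+\sum_k(1-\delta w_k)P_k.
\]
For small $\delta>0$ all weights are positive. We take the columns $(0,\delta^{1/(2r)})^\top$ and $(1-\delta w_k)^{1/(2r)}v_k$.

In both cases, $A$ is the matrix of a linear model with positive coefficients in which $Z_1$ causes $Z_2$. Indeed, let $b$ be the smallest ratio $a_{2k}/a_{1k}$ among the positive columns, and make it the coefficient of the edge $1\to2$. The column that attains it gives the noise of $Z_1$, and the column proportional to $(0,1)^\top$ gives the noise of $Z_2$. Each other column gives a hidden parent, with coefficient $a_{1k}>0$ for $Z_1$ and $a_{2k}-ba_{1k}>0$ for $Z_2$. Exchanging the rows gives a matrix $A'$ of a model in which $Z_2$ causes $Z_1$, and $g_{A'}=g_A$.

Let $h\propto e^{-I}$. By Lemma~\ref{image}, $\log h_A\sim\log h_{A'}$ at infinity. The constants $m_j^\pm$ and the maxima in~\eqref{Hformula} depend on $A$ only through $g_A$. This proves the second statement.

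For the first statement, give the second model the noise density
\[
h'(z)=h(z)\,\frac{h_A(A'z)}{h_{A'}(A'z)}.
\]
It integrates to one, and under it $A'\eps$ has density $h_A$. By Lemma~\ref{image},
\[
|\log h'(z)-\log h(z)|\le2\delta g_{A'}(A'z)+2C_\delta\le2\delta I(z)+2C_\delta
\]
for every $\delta>0$. So $h'$ satisfies (W).
\end{proof}

\subsection{Identification without hidden confounders}

\begin{proof}[Proof of Theorem~\ref{score}]
Define
\begin{equation}\label{cost}
c(i\mid S)=\min\{I(z):a_i\cdot z=1,\ a_l\cdot z=0\text{ for all }l\in S\}.
\end{equation}
Let $Q$ be a bounded box with non-empty interior, and apply Lemma~\ref{image} to the rows $S\cup\{i\}$. By continuity and homogeneity, the joint log-density at $Z_i=x$ and $Z_S\in Q$ is $-x^p\{c(i\mid S)+o(1)\}$ as $x\to\infty$, uniformly over $Q$. Integration gives $-\log\PP(Z_i>u,Z_S\in Q)\sim c(i\mid S)u^p$. Hence $\eta(i\mid S)=c(i\mid\emptyset)/c(i\mid S)$ for any such box, and
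\[
\Pi(\pi)=\frac{\prod_ic(i\mid\emptyset)}{\mathcal C(\pi)},\qquad\mathcal C(\pi)=\prod_{r=1}^dc(\pi_r\mid\pi_1,\dots,\pi_{r-1}).
\]
In a causal ordering, $A$ is triangular with diagonal entries $\sigma_k$. The constraints in the $r$th factor then force $z_{\pi_l}=0$ for $l<r$ and $z_{\pi_r}=1/\sigma_{\pi_r}$. So $\mathcal C(\pi)=(\det A)^{-p}$.

Now let $\pi$ be arbitrary, and let $z^r$ be any vector that satisfies the constraints of the $r$th factor. With its rows in the order $\pi$, the matrix $A(z^1,\dots,z^d)$ is lower triangular with unit diagonal. Hadamard's inequality gives
\begin{equation}\label{hadamard}
\prod_r\|z^r\|_2\ge|\det(z^1,\dots,z^d)|=1/\det A,
\end{equation}
with equality if the $z^r$ are orthogonal.

We claim that $\pi$ is causal if each $z^r$ has only one non-zero coordinate $k_r$. In that case the $k_r$ are distinct, $a_{\pi_rk_r}\ne0$, and $a_{\pi_lk_r}=0$ for $l<r$. By acyclicity, the diagonal term is the only non-zero term in the expansion of $\det A$. So $k_r=\pi_r$, and $A$ is lower triangular in the order $\pi$. The same then holds for $A^{-1}$, whose off-diagonal entries are $-b_{kl}/\sigma_k$. This proves the claim.

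(a) Here $I(z)\ge\|z\|_p^p\ge\|z\|_2^p$. The last inequality is strict if $z$ has two non-zero coordinates. Take the minimizers in~\eqref{cost} as the $z^r$. Then~\eqref{hadamard} gives $\mathcal C(\pi)\ge(\det A)^{-p}$. By the claim, equality implies that $\pi$ is causal.

(b) Here $I(z)\le\|z\|_p^p\le\|z\|_2^p$, with the same strictness. Let $y^r$ be the component of $a_{\pi_r}$ orthogonal to $a_{\pi_1},\dots,a_{\pi_{r-1}}$, and take $z^r=y^r/\|y^r\|_2^2$. These vectors satisfy the constraints and are orthogonal. Thus $\mathcal C(\pi)\le\prod_r\|z^r\|_2^p=(\det A)^{-p}$, and equality again implies that $\pi$ is causal.

(c) The constraints in $c(i\mid S)$ determine the coordinates in $S\cup\{i\}$ and involve no others. The additional constraint $a_j\cdot z=0$ reads $b_{ji}+\sigma_jz_j=0$, where $b_{ji}=0$ if there is no edge. It raises the cost if and only if $b_{ji}\ne0$.

(d) Write $\eta=\eta(i\mid S)$ and fix $\xi\in(0,1)$. Let $N$ be the number of observations with $F_i(X_i)>1-n^{-\xi}$, so that $N/n^{1-\xi}\to1$ in probability. Let $Q_k$ be the box on which $1/(kd)\le F_l(X_l)\le1-1/(kd)$ for all $l\in S$. By the Glivenko--Cantelli theorem, with probability tending to one the selected observations include all those in $Q_3$ and none outside $Q_5$.

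For either box, the number of these $N$ observations that fall in it is binomial with mean $n^{1-\xi/\eta+o(1)}$. With probability tending to one, we therefore have $R\le N$ if $\xi<\eta$, and $R>N$ if $\xi>\eta$. Hence $\widehat\eta\to\eta$ in probability. Since there are finitely many orderings, the last statement follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heavy}]
Define $c(i\mid S)$ by~\eqref{cost} with $I$ replaced by $J(z)=\sum_{k:z_k\ne0}c_k|z_k|^p$. We first show that for every bounded box $Q$,
\begin{equation}\label{upper}
\PP(Z_i>u,\,Z_S\in Q)\le\exp[-\{c(i\mid S)+o(1)\}V(u)].
\end{equation}
Let $G_k(x)=-\log\PP(|\eps_k|>x)$, so that $G_k\sim c_kV$. The variables $G_k(|\eps_k|)$ are independent and standard exponential. Their sum exceeds $x$ with probability $e^{-x(1+o(1))}$. So it suffices to show that the sum is at least $\{c(i\mid S)+o(1)\}V(u)$ on the event in~\eqref{upper}.

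Take $u_n\to\infty$ and noise values in the corresponding events. Along a subsequence, $\eps/Z_i$ converges to some $z\in[-\infty,\infty]^d$. By regular variation, the lower limit of $\sum_kG_k(|\eps_k|)/V(u_n)$ is at least $J(z)$, where $\infty^0=1$. If $z$ is finite, it satisfies the constraints in~\eqref{cost}. If it is not finite and $p>0$, then $J(z)=\infty$. If $p=0$, note that the coordinates outside the support of $z$ tend to zero and that linear subspaces are closed. The constraints then have a solution with support contained in that of $z$. In all cases $J(z)\ge c(i\mid S)$, which proves~\eqref{upper}.

The bound is attained in two cases. First let $S=\emptyset$. Since $A\ge0$, there is a minimizer $z\ge0$. It suffices to consider the event that $\eps_k>(1+\delta)uz_k$ for $z_k>0$ and $\eps_k>-C$ for all other $k$. Second, let $S$ be the set of predecessors of $i$ in a causal ordering, so that $c(i\mid S)=c_i\sigma_i^{-p}$. The event $\{Z_S\in Q_3\}$ has probability at least $1/3$ and is independent of $\eps_i$. Together with $\sigma_i\eps_i>u+C$ it implies $Z_i>u$.

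The proof of Theorem~\ref{score}(d) now gives $\widehat\eta(i\mid S)\le c(i\mid\emptyset)/c(i\mid S)+o_\PP(1)$, with equality along causal orderings. It remains to show that the causal orderings are exactly the minimizers of $\mathcal C$. For $p>0$, this follows from the proof of Theorem~\ref{score}(a) after absorbing the $c_k$ into the $\sigma_k$. For $p=0$, the minimizers $z^r$ have a non-zero determinant, so there are distinct $k_r$ with $z^r_{k_r}\ne0$. Thus $\mathcal C(\pi)\ge\prod_kc_k$, which is the value at causal orderings. Equality requires each $z^r$ to have one non-zero coordinate, and then $\pi$ is causal.
\end{proof}

\subsection{Asymptotics of the tail Kendall's $\tau$}

\begin{proof}[Proof of Theorem~\ref{kendall}]
Write $a=a_i$, $b=a_j$ and $W=\sum_{k\notin K}b_k\eps_k$, and let $u$ be the $q$-quantile of $Z_i$. If $b$ vanishes on $K$, the two variables are independent and there is nothing to prove. We exclude this case. All limits are taken as $u\to\infty$.

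\emph{Step 1: tilting.} Integration gives $V_k'(x)\sim p\sgn(x)|x|^{p-1}$ and $V_k(x)\sim|x|^p$. For large $\theta$ and $k\in K$, let $\mu_k$ solve $V_k'(\mu_k)=\theta a_k$. Choose $\theta=\theta(u)\to\infty$ such that $\sum_Ka_k\mu_k=u$, and put
\[
s_k=V_k''(\mu_k)^{-1/2},\qquad s^2=\sum_Ka_k^2s_k^2,\qquad\lambda=\theta s.
\]
Then $\mu_k\sim\sgn(a_k)(\theta|a_k|/p)^{p^*-1}$ and $\theta^2a_k^2s_k^2\sim p^*|\mu_k|^p$. The vector $\mu/u$ converges to the minimizer of $I$ on $\{a\cdot z=1\}$, so Lemma~\ref{ldp} gives $t\sim\sum_K|\mu_k|^p$. Consequently
\begin{equation}\label{scales}
\lambda^2\sim p^*t,\qquad s_k\sim C_p\,(\theta|a_k|)^{p^*/2-1},
\end{equation}
where $C_p$ depends only on $p$. In particular, $s_k\to\infty$ if $p<2$ and $s_k\to0$ if $p>2$.

Let $\xi_k=(\eps_k-\mu_k)/s_k$ for $k\in K$, and define
\[
Q(\xi)=\sum_K\{V_k(\mu_k+s_k\xi_k)-V_k(\mu_k)-\theta a_ks_k\xi_k\}.
\]
Since $N_k=|\mu_k|/s_k\to\infty$, we have $Q(\xi)\to|\xi|^2/2$ and $\nabla Q(\xi)\to\xi$ locally uniformly.

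For large $|\mu|$ and all $x\ne0$, we have $V_k'(\mu+x)-V_k'(\mu)\asymp x(|\mu|+|x|)^{p-2}$. This follows from the asymptotics of $V_k''$ when $|x|\le|\mu|/2$, and from those of $V_k'$ otherwise. Hence $\partial_kQ(\xi)\asymp\xi_k(1+|\xi_k|/N_k)^{p-2}$. Uniformly in large $u$, we obtain
\begin{equation}\label{dominate}
Q(\xi)\ge c|\xi|-C,\qquad|\nabla Q(\xi)|\le C(1+|\xi|)^{p+1}.
\end{equation}

\emph{Step 2: decoupling.} Let $\nu=(a_ks_k/s)_{k\in K}$, a unit vector, and write $\xi=r\nu+w$ with $w\perp\nu$. Then $Z_i=u+sr$. Given $Z_i>u$, the pair $(r,w)$ has density proportional to $\exp\{-\lambda r-Q(r\nu+w)\}$ on $r>0$, and it is independent of $W$. By~\eqref{dominate}, the density of $\lambda r$ converges to $e^{-x}$ and is bounded by $Ce^{-x}$.

Let $\phi_r$ be the conditional density of $w$ given $r$, and let $\E_r$ be the corresponding expectation. We have $\partial_r\phi_r=-\phi_r\{\nu\cdot\nabla Q-\E_r(\nu\cdot\nabla Q)\}$. Moreover, $\nu\cdot\nabla Q(r\nu+w)-r\to0$ locally uniformly. By~\eqref{dominate} and dominated convergence,
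\[
\sup_{0\le r\le1}\|\partial_r\phi_r\|_1\le2\sup_{0\le r\le1}\E_r|\nu\cdot\nabla Q-r|\to0.
\]
We can therefore couple $w$ with a vector $w_0$ that has density $\phi_0$ and is independent of $(r,W)$, in such a way that
\[
\PP(w\ne w_0)\le o(1)\,\E r+\PP(r>1)=o(1/\lambda).
\]

Write $(b_ks_k)_{k\in K}=\beta\nu+v$ with $v\perp\nu$. Up to an additive constant, $Z_j=\beta r+v\cdot w+W$. With tildes for independent copies, put
\[
\Delta=r-\tilde r,\qquad D=v\cdot(w_0-\tilde w_0)+W-\tilde W.
\]
The variable $D$ is symmetric and independent of $\Delta$. It has a density, because $a$ and $b$ are linearly independent. Hence
\begin{equation}\label{tauexp}
\tau_{ij}(q)=\E\{\sgn(\Delta)\sgn(\beta\Delta+D)\}+o(1/\lambda)=\sgn(\beta)\,\PP(|D|<|\beta\Delta|)+o(1/\lambda).
\end{equation}
The variables $\lambda|\Delta|$ are uniformly integrable and converge in distribution to a standard exponential variable.

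\emph{Step 3: the three cases.} Suppose first that $p>2$ and $W\not\equiv0$. The density of $D$ is bounded uniformly in $u$, and $\beta\to0$ by~\eqref{scales}. So $\lambda\tau_{ij}(q)\to0$.

Suppose next that $p<2$ and that $b$ is proportional to $a$ on $K$. Then $v=0$, $|\beta|\to\infty$ and $\sgn(\beta)=\rho_{ij}=\pm1$. The variable $D=W-\tilde W$ has a fixed bounded continuous density $g$ with $g(0)>0$. For every $M$, the lower limit of $\lambda\PP(|D|<|\beta\Delta|)$ is at least $2Mg(0)$. So $\lambda\tau_{ij}(q)\to\pm\infty$, with the sign of $\rho_{ij}$.

In the remaining case, $b$ is not proportional to $a$ on $K$, and either $W\equiv0$ or $p<2$. By~\eqref{scales}, $\beta/|v|\to\rho_{ij}(1-\rho_{ij}^2)^{-1/2}$, which is finite, and $W/|v|\to0$ in probability. By~\eqref{dominate}, the densities of $v\cdot w_0/|v|$ are uniformly bounded and converge in $L^1$ to the standard normal density. They thus converge in $L^2$. By the Cauchy--Schwarz inequality, the densities of $v\cdot(w_0-\tilde w_0)/|v|$ converge uniformly to the $N(0,2)$ density. The same then holds for $D/|v|$. Now~\eqref{tauexp} gives
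\[
\lambda\tau_{ij}(q)\to\frac{2}{\sqrt{4\pi}}\,\frac{\rho_{ij}}{\sqrt{1-\rho_{ij}^2}}.
\]
Together with $\lambda^2\sim p^*t$, this proves~\eqref{taulimit}.

\emph{Step 4: the estimator.} Let $\widehat q$ be the value of $F_i$ at the $(k+1)$th largest observation of $X_i$. Then $-\log(1-\widehat q)=\log(n/k)+O_\PP(1)$. Given $\widehat q$, the $k$ larger observations, taken in random order, are an independent sample from the law conditioned on $F_i(X_i)>\widehat q$. Their Kendall's $\tau$ is a $U$-statistic with a bounded kernel, so it equals $\tau_{ij}(\widehat q)+O_\PP(k^{-1/2})$. Since $\log(n/k)/k\to0$, the claim follows from~\eqref{taulimit}.
\end{proof}

\end{document}
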